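# Sharp Comparison of Random Forest and Neural Network Frameworks for Prediction of Near-Threshold Fatigue Crack Growth Rate

Claude

*Autonomous unpublished manuscript*

## Abstract

*Random forests have been reported to predict the fatigue crack growth rate of nickel superalloys almost as well as neural networks, although both are poor at slow growth. Here the two frameworks are compared by proof, for the standard threshold form of the growth law. With $n$ tests and a threshold term involving $k\ge2$ of the $d$ inputs, every random forest has excess mean square error at least $c\,n^{-1/k}$. This holds for any rule of axis-aligned splitting, any depth and any number of trees, and the exponent is sharp. For a log-linear threshold and Paris term, a network with one hidden layer has error at most $Cd(\ln n)^5/n$. A third model, fitted by two convex programs, has error at most $Cd/n$, an order that no method can improve. No experiments are reported.*

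## 1 Introduction

A fatigue crack in a nickel superalloy component can spend much of its life growing slowly, just above the threshold stress intensity range $\Delta K_{th}$. A model of the growth rate therefore has to be accurate in this regime. Fujii et al. [1] modelled the rate as a function of 51 variables with a Bayesian neural network. On their data, Pratoori [2] obtained $r^2=0.9687$ with a random forest and $0.9831$ with a one-hidden-layer network. He judged the difference marginal and recommended the forest for its speed. He also observed that both models, and the forest more so, fail at the smallest rates.

In this work, the comparison is settled in order of magnitude for data that follow a threshold law. The gap between the frameworks grows as a power of the number of tests. Its cause is a floor under the predictions of every forest, which no tuning removes. A model that attains the best possible order of error is also constructed.

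Lower bounds for random forests [3] have so far restricted the trees or the inputs. Lin and Jeon [4] treated splits that ignore the responses. Tan et al. [5] treated a single honest tree on additive signals. Mahler [6] obtained polynomial bounds for averages of trees grown independently of the data. For splits that use the responses, Chetverikov et al. [7] proved inconsistency with one input and fixed node size, and Tan et al. [8] proved failure of greedy splitting on interactions in high dimension. Slow convergence of dyadic trees at an edge is also classical [9]. To my knowledge, the bound below is the first with a sharp exponent that covers all response-dependent splits, all depths, bootstrap resampling and any number of trees together. Its proof develops the idea in [4] that few observations can share a leaf with a given point.

Neural networks are known to outperform linear smoothers on piecewise smooth functions [10]. That result does not cover forests, whose splits depend on the responses. The network constructed here uses sigmoids at exponentially separated scales, a device studied by Huybrechs and Trefethen [11]. The third model combines least squares with the known method of estimating a support boundary by linear programming [12, 13].

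## 2 Methods

The input is $x=(x_1,z)\in[0,1]^d$. Here $x_1=\kappa^{-1}\ln(\Delta K/\Delta K_{\min})$, where $\kappa=\ln(\Delta K_{\max}/\Delta K_{\min})$ is the known normalizing range. The vector $z$ holds the material and test conditions. The output is $Y=\ln(da/dN)$. There are $n$ tests, and test $i$ supplies $\nu$ points $(X_{iv},Y_{iv})$, with $\nu$ fixed. The constant $B$ below is a known bound on the terms of the growth law.

### 2.1 Random Forest

Each tree gives the points nonnegative integer counts $w_{iv}$, drawn independently of the data. A point is *retained* if its count is positive. Let $S=\sum w_{iv}$, and let $m\ge1$ be the number of tests with a retained point. The only requirement on the counts is

$$E(S/m)\le2\nu. \tag{1}$$

This is immediate without resampling, or with subsampling without replacement. For a bootstrap sample of size $S\le n\nu$, the Cauchy–Schwarz inequality gives $S/m\le\nu\sum w_{iv}^2/S$. The right side has mean $\nu\{1+(S-1)/(n\nu)\}\le2\nu$.

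The tree predicts

$$T(x)=\frac{\sum w_{iv}Y_{iv}\mathbf 1\{X_{iv}\in Q(x)\}}{\sum w_{iv}\mathbf 1\{X_{iv}\in Q(x)\}},$$

where $Q(x)$ is an axis-aligned box containing $x$ and at least one retained point. The box may be chosen in any way, using the responses and even the true growth law. A forest is an average of any number of such trees. This includes the forest of [2], with or without variable selection.

### 2.2 Neural Network

The network has one hidden layer, as in [2]:

$$y(x)=c_0+\sum_{j=1}^{H}c_j\tanh(u_j\cdot x+b_j),\qquad H=J^2+1,\quad J=\lceil\log_2n\rceil .$$

All weights and biases lie in $[-n^2,n^2]$. The output is clipped to $[-M,M]$, where $M=B(1+3\ln n)$. The fitted network is a global minimizer of the squared error on the first point of each test.

### 2.3 Threshold Regression

Put $\psi(t)=\ln(1-e^{-t})$. Choose a $D$-dimensional linear space $\Theta$ of bounded functions of $z$. The default is the affine functions, with $D=d$. Using the first point of each test, the model is trained as follows.

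1. Take the first $n_1=\lfloor n/2\rfloor$ points. Maximize $\int\theta'(z)\,dz$ over $\theta'\in\Theta$ with $0\le\theta'\le1/2$, subject to $\theta'(z)\le x_1$ at each of these points. Break ties by the smallest Euclidean norm of the coefficients, and call the solution $\hat\theta$.
2. Form the feature $\phi(x)=\psi(\kappa|x_1-\hat\theta(z)|)$.
3. On the other $n_2=n-n_1$ points, fit $g'+p'\phi$ by least squares. Here $g'$ is affine with $|g'|\le B$ on the cube, and $0\le p'\le B$.

With the default $\Theta$, step 1 is a linear program and step 3 is a convex quadratic program, each in $O(d)$ variables.

## 3 Data

The data are assumed to follow Paris' law [14] with its usual threshold factor,

$$\frac{da}{dN}=A(z)\,\Delta K^{\mu}\Big(1-\frac{\Delta K_{th}(z)}{\Delta K}\Big)^{p}.$$

This is the Forman–Mettu (NASGRO) equation [15] away from final fracture. Let $\theta(z)$ be the value of $x_1$ at the threshold. Taking logarithms gives

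$$f(x)=g(x)+p\,\psi(t(x)),\qquad t(x)=\kappa\,(x_1-\theta(z)),$$

where $g$ is the logarithm of the Paris term. Cracks grow on $\Omega=\{x\in[0,1]^d:t(x)>0\}$. Three assumptions are used.

**(A1)** $0\le\theta\le1/2$, $|g|\le B$ and $0<p\le B$. Each point is distributed as $(X,Y)$, where $X$ has a density between $\rho_0>0$ and $\rho_1$ on $\Omega$ and zero elsewhere. Also $Y=f(X)+\varepsilon$, with $\varepsilon\sim N(0,\sigma^2)$ independent of $X$ and $\sigma>0$. Different tests are independent. Points within a test may be dependent in any way.

**(A2)** For some $k\ge2$, $\theta$ depends only on $x_2,\dots,x_k$. It is continuously differentiable, and none of its $k-1$ partial derivatives vanishes on the cube.

**(A3)** $g$ and $\theta$ are affine.

Assumption (A2) says that the threshold moves monotonically with conditions such as the stress ratio. For example, the Klesnil–Lukáš relation [16] makes $\theta$ affine in $\ln(1-R)$. Under (A2), after reflecting coordinates where necessary,

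$$0<\lambda\le\partial t/\partial x_j\le\Lambda\qquad(j\le k).$$

Since $te^{-t/2}\le1-e^{-t}\le t$, assumption (A1) gives

$$|f-p\ln t|\le B+p\kappa/2\ \text{ on }\Omega,\qquad P\{t(X)\le\tau\}\ge\rho_0\tau/\kappa\ \text{ for }0<\tau\le\kappa/2. \tag{2}$$

The density of $t(X)$ is at most $\rho_1/\kappa$.

Write $\|\cdot\|$ for the $L^2$ norm under the law of $X$. A fitted model is judged by its excess error at a new input, $\mathcal R(\hat f)=E\|\hat f-f\|^2$. Its expected population $r^2$ is

$$r^2=r_*^2-\mathcal R(\hat f)/\operatorname{Var}Y,\qquad r_*^2=1-\sigma^2/\operatorname{Var}Y. \tag{3}$$

The letters $c$ and $C$ denote positive constants that may change from line to line. For forests they depend only on $d$, $\nu$ and the law of $(X,Y)$. For the other two models they depend only on $\kappa,B,\sigma,\rho_0,\rho_1$, and not on $d$.

## 4 Analysis

### 4.1 Random Forest

The splits are handled by bounding the average over all boxes containing $x$ at once.

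**Lemma 1.** *Under (A1) and (A2), every tree satisfies $E\,e^{-T(x)/(2p)}\le Cn^{1/(2k)}$ at every $x\in\Omega$.*

*Proof.* Condition on the counts and put $Z=e^{-Y/(2p)}$. By Jensen's inequality, $e^{-T(x)/(2p)}$ is at most the weighted mean of $Z$ over $Q(x)$. By (2) and the Gaussian noise,

$$E(Z\mid X)\le C\,t(X)^{-1/2}. \tag{4}$$

*Step 1: reduction to countably many boxes.* Divide $Q(x)$ into its $2^d$ orthants about $x$. Almost surely no data point lies on a dividing plane. The mean over $Q(x)$ is at most the largest mean over an orthant that holds a retained point. Fix such an orthant, and let $I_+$ and $I_-$ be the indices $j\le k$ in which it points up and down.

Let $r_j$ be the largest distance from $x$, along coordinate $j$, of a retained point in this part of $Q(x)$. Choose $\ell_j\in\{2^{-1},2^{-2},\dots\}$ with $\ell_j<r_j\le2\ell_j$. Let $Q_\ell$ be the box in the orthant with corner $x$ and sides $\ell_j$. The points being averaged include all retained points of $Q_\ell$, and they all lie in $Q_{2\ell}$.

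For $j\in I_-$, the point attaining $r_j$ has $t>0$, so $0<t(x)+\Lambda\sum_{l\in I_+}r_l-\lambda r_j$. Writing $s=\sum_{l\in I_+}\ell_l$, it follows that

$$Q_\ell\subset[0,1]^d,\qquad\lambda\ell_j\le t(x)+2\Lambda s\quad(j\in I_-). \tag{5}$$

Call $\ell$ *admissible* if it satisfies (5). This condition does not involve the data.

Take the first retained point of each of the $m$ retained tests, and let $N_\ell$ be the number of these that lie in $Q_\ell$. Then

$$e^{-T(x)/(2p)}\le\sum_{\text{orthants}}\ \sum_{\ell\text{ admissible}}G_\ell,\qquad G_\ell=\frac{\sum w_{iv}Z_{iv}\mathbf 1\{X_{iv}\in Q_{2\ell}\}}{\max(1,N_\ell)}. \tag{6}$$

The right side no longer depends on the splits.

*Step 2: an admissible box has a fixed fraction of its volume in $\Omega$.* Put $V=\prod_{j\le d}\ell_j$ and $\gamma=\lambda^2/(8k\Lambda^2)$. Consider the points of $Q_\ell$ whose distance from $x$ is at least $\ell_j/2$ along each $j\in I_+$ and at most $\gamma\ell_j$ along each $j\in I_-$. By (5), at these points

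$$t\ge t(x)+\frac{\lambda s}2-\frac{k\Lambda\gamma}{\lambda}\{t(x)+2\Lambda s\}\ge\frac78\,t(x)+\frac{\lambda s}4>0.$$

Hence $q:=P(X\in Q_\ell)\ge\rho_0\gamma^kV$.

*Step 3: the contribution of one box.* Let $L=\max_{j\le k}\ell_j$. Along a coordinate attaining this maximum, $t$ increases with slope at least $\lambda$. On a segment of length $2L$ in that direction, the integral of $t^{-1/2}\mathbf 1\{t>0\}$ is therefore at most $2\sqrt{2L/\lambda}$. Integrating (4) over the other coordinates gives

$$E\big[Z\,\mathbf 1\{X\in Q_{2\ell}\}\big]\le CVL^{-1/2}.$$

For a retained point of test $i$, let $N'$ be the count $N_\ell$ with test $i$ left out. It is Binomial$(m-1,q)$ and independent of test $i$. Moreover,

$$\frac1{\max(1,N_\ell)}\le\frac2{1+N'},\qquad E\frac1{1+N'}=\frac{1-(1-q)^m}{mq}\le\min\Big(1,\frac1{mq}\Big).$$

Summing over the retained points and using Step 2,

$$E\,G_\ell\le C\,\frac Sm\,L^{-1/2}\min(mV,1). \tag{7}$$

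*Step 4: summation.* Put $h=m^{-1/k}$ and $U=\prod_{j\le k}(\ell_j/L)\prod_{j>k}\ell_j$, so that $mV=(L/h)^kU$. For fixed $L$ and any $\alpha>0$, geometric series give

$$\sum_\ell U^\alpha\le k(1-2^{-\alpha})^{-(d-1)}.$$

Bound $\min(mV,1)$ by $mV$ when $L\le h$, and by $(mV)^{1/(4k)}$ when $L>h$. Since $L$ runs over powers of two,

$$\sum_\ell L^{-1/2}\min(mV,1)\le C\sum_{L\le h}L^{-1/2}(L/h)^k+C\sum_{L>h}L^{-1/2}(L/h)^{1/4}\le Ch^{-1/2}.$$

By (6) and (7), the conditional expectation is at most $C(S/m)\,m^{1/(2k)}$. Finally, use $m\le n$ and (1). ∎

### 4.2 Neural Network

**Lemma 2.** *Under (A1) and (A3), for $n\ge C$, some network $y$ of Section 2.2 satisfies $\|y-f\|^2\le C/n$ before clipping.*

*Proof.* Iterating $\psi(2t)=\psi(t)+\ln(1+e^{-t})$ gives

$$\psi(t)=\psi(2^Jt)-\sum_{j=0}^{J-1}\ln(1+e^{-2^jt}). \tag{8}$$

The first term has squared norm at most $(\rho_1/\kappa)2^{-J}\int_0^\infty\psi^2\le C/n$, and is dropped.

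For $\xi=e^{-\tau}\in(0,1]$, write $\ln(1+\xi)=\int_0^1\xi(1+s\xi)^{-1}ds$. About $s=1/2$, the integrand is a geometric series with first term at most $2/3$ and ratio at most $1/3$ in absolute value. It is thus within $9^{-J}$ of a polynomial of degree $2J-1$.

Let $s_l,\omega_l$ be the nodes and weights of the $J$-point Gauss–Legendre rule on $[0,1]$. The rule is exact for that degree, and its weights are positive with sum one. Since $\xi/(1+s\xi)=\{1-\tanh((\tau-\ln s)/2)\}/(2s)$,

$$\Big|\ln(1+e^{-\tau})-\sum_{l=1}^J\frac{\omega_l}{2s_l}\Big(1-\tanh\frac{\tau-\ln s_l}2\Big)\Big|\le2\cdot9^{-J}\qquad(\tau\ge0).$$

Apply this with $\tau=2^jt(x)$, which is affine in $x$. The sum in (8) is reproduced by $J^2$ nodes with error at most $2J9^{-J}\le C/n$. One further node, $n\tanh(g/n)$, reproduces $g$ with error at most $B^3/(3n^2)$.

It remains to bound the weights. On $[-1,1]$ the Legendre polynomial satisfies $|P_J|\le1$ and $|P_J(-1)|=1$, and Markov's polynomial inequality gives $|P_J'|\le J^2$. Hence $s_l\ge1/(2J^2)$. Every weight and bias is therefore at most $C(n+J^3)\le n^2$ in absolute value. ∎

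### 4.3 Threshold Regression

The first lemma uses the support-constraint argument of Calafiore and Campi [17]. Define

$$e_\theta=\inf\Big\{\int(\theta-\theta_0)\,dz:\ \theta_0\in\Theta,\ 0\le\theta_0\le\theta\Big\}.$$

**Lemma 3.** *Under (A1), $E\int|\hat\theta-\theta|\,dz\le 2D/\{\rho_0(n_1+1)\}+e_\theta$.*

*Proof.* Solve step 1 with $n_1+1$ points. Consider the functions in $\Theta$ with values in $[0,1/2]$ that are strictly preferred to the solution, ties being broken as stated. They form a convex set that misses the intersection of the $n_1+1$ constraints. By Helly's theorem, it already misses the intersection of at most $D$ of them. Removing any other constraint leaves the solution unchanged.

By exchangeability, a new point violates the solution based on $n_1$ points with probability at most $D/(n_1+1)$. Given $\hat\theta$, this probability is at least $\rho_0\int(\hat\theta-\theta)_+$.

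Every $\theta_0$ in the definition of $e_\theta$ is feasible, so $\int\hat\theta\ge\int\theta_0$. Therefore

$$\int|\hat\theta-\theta|=2\int(\hat\theta-\theta)_+-\int(\hat\theta-\theta)\le2\int(\hat\theta-\theta)_++\int(\theta-\theta_0).$$

Take expectations and then the infimum over $\theta_0$. ∎

**Lemma 4.** *Under (A1), for any $\hat\theta$ with values in $[0,1/2]$:*

*(a) $\|\phi-\psi(t)\|^2\le C\int|\hat\theta-\theta|\,dz$;*

*(b) $\|\phi\|_4\le C$, and $\|v\|_4\le C\|v\|$ for every $v$ in the span of $1,x_1,\dots,x_d,\phi$. Here $\|\cdot\|_4$ is the $L^4$ norm under the law of $X$.*

*Proof.* (a) Since $0<t\psi'(t)\le1$, we have $|\psi(a)-\psi(b)|\le|\ln a-\ln b|$. By scaling,

$$\int_{\mathbb R}(\ln|u-\delta|-\ln|u|)^2du=|\delta|\int_{\mathbb R}(\ln|u-1|-\ln|u|)^2du.$$

The last integral is finite, because the singularities are logarithmic and the integrand is $O(u^{-2})$ at infinity. Apply this for each $z$, with $u=x_1-\theta(z)$ and $\delta=\hat\theta(z)-\theta(z)$.

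(b) The first claim follows from $\int_0^\infty\psi^4<\infty$.

For an affine function $a$, expanding in the independent variables $x_j-1/2$ gives $\int a^4\le3(\int a^2)^2$ on the cube. Comparing two norms on the affine functions of $x_1$, for each $z$, gives $\int a^2\le C\int_{x_1>1/2}a^2$. As $\Omega$ contains $\{x_1>1/2\}$,

$$\int a^2\le C\|a\|^2,\qquad\|a\|_4\le C\|a\|. \tag{9}$$

Now let $v=a+b\phi$ with $b$ a scalar. In $L^2[1/2,1]$, the distance from $\psi(\kappa(\cdot-\theta'))$ to the affine functions is positive and continuous in $\theta'\in[0,1/2]$. It is therefore bounded below. Applying this for each $z$ gives $|b|\le C\|v\|$, and hence $\|a\|\le C\|v\|$. The claim follows from (9) and the triangle inequality. ∎

## 5 Results

### 5.1 Random Forest

**Theorem 1.** *Assume (A1) and (A2).*

*(a) For every forest $\hat f$, every $x\in\Omega$ and every $u\ge0$,*

$$E\hat f(x)\ge-\frac pk\ln n-C,\qquad P\Big\{\hat f(x)\le-\frac pk\ln n-u\Big\}\le Ce^{-u/(2p)}.$$

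*(b) Every forest satisfies $\mathcal R(\hat f)\ge c\,n^{-1/k}$.*

*(c) If $g$ is a Lipschitz function of $x_1,\dots,x_k$, then for large $n$ some tree satisfies $\mathcal R(T)\le Cn^{-1/k}(\ln n)^3$.*

*Proof.* (a) By convexity, Lemma 1 also holds for an average of trees. Jensen's and Markov's inequalities give the two claims.

(b) By (2) and (a), there is a constant $\delta\in(0,\kappa/2]$ such that $E\hat f(x)-f(x)\ge1$ whenever $0<t(x)\le\delta n^{-1/k}$. By (2), this layer has probability at least $\rho_0\delta n^{-1/k}/\kappa$. The mean square error is at least the squared bias.

(c) Use the first point of each test. Let $h$ be the smallest power of two with $\rho_0h^k\ge2(\ln n)/n$. Starting from $[0,1]^k$, divide a cube of side $\ell$ into $2^k$ equal cubes whenever $\ell>h$ and the minimum of $t$ on it is below $\ell^2/h$. An empty leaf uses its nearest nonempty ancestor.

The root is divided, so every leaf has a divided parent. Thus $t\le4\ell^2/h+2k\Lambda\ell\le C\ell^2/h$ on a leaf of side $\ell$. The leaves of side $\ell$ consequently have total probability at most $C\ell^2/h$.

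The responses have exponential tails, so $E\max_iY_{i1}^4\le C(\ln n)^4$. Also $|T|\le\max_i|Y_{i1}|$. The leaves of side $h$ lie in $\{t\le Ch\}$. By (2), they contribute at most $Ch(\ln n)^2$ to $\mathcal R$.

A leaf of side $\ell>h$ has $\ell^2/h\le t\le\kappa$ throughout. It has three properties.

- Since $\psi'(t)\le1/t$, the function $f$ varies on it by at most $Ch/\ell$.
- Its probability is at least $\rho_0\ell^k$. When it is nonempty, the noise in its mean adds at most $2\sigma^2/(n\rho_0\ell^k)\le C(h/\ell)^2$ in expectation, because $k\ge2$.
- It is empty with probability at most $n^{-2}$. By the Cauchy–Schwarz inequality, all empty leaves of side above $h$ together contribute at most $C(\ln n)^2/n$.

Each of the $O(\ln n)$ sizes $\ell>h$ therefore contributes at most $C(\ell^2/h)(h/\ell)^2=Ch$. In total, $\mathcal R(T)\le Ch(\ln n)^2\le Cn^{-1/k}(\ln n)^3$. ∎

Part (a) is stronger than the familiar fact that a forest cannot predict outside the range of its training responses. By (2), the training set contains, with high probability, growth rates of order $n^{-p}$ or less. At a new input, the forest's prediction is unlikely to fall below order $n^{-p/k}$. To leading order, it recovers at most a fraction $1/k$ of the decades of slow growth in its own data. This agrees in kind with the poor prediction of the lowest range observed in [2].

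If the number of trees is selected from the data, up to a fixed maximum as in [2], only the constants change. To see this, bound $e^{-\hat f(x)/(2p)}$ by the sum of $e^{-T(x)/(2p)}$ over all the trees.

### 5.2 Neural Network

**Theorem 2.** *Under (A1) and (A3), for $n\ge C$, the fitted network satisfies $\mathcal R(\hat f)\le Cd(\ln n)^5/n$.*

*Proof.* The following consequence of Lemma 4 of Schmidt-Hieber [18] is used. Take $n$ independent, identically distributed points with $N(0,\sigma^2)$ noise. Suppose that the regression function $f_0$ and all members of a class $\mathcal F$ are bounded by $M\ge\sigma$. Suppose also that $\mathcal F$ has a sup-norm cover of radius $\delta\le\sigma$ and size $\mathcal N\ge3$. Then least squares over $\mathcal F$ satisfies, with an absolute constant,

$$E\|\hat f-f_0\|^2\le C\Big(\inf_{y\in\mathcal F}\|y-f_0\|^2+\frac{M^2\ln\mathcal N}n+\delta M\Big). \tag{10}$$

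Take $f_0=\max(f,-M)$. It differs from $f$ only where $t<2n^{-3}$, so $\|f-f_0\|^2\le C/n$. The training responses under $f$ and under $f_0$ coincide, except with probability at most $Cn^{-2}$. That event adds at most $CM^2n^{-2}$ to the error. Clipping is a contraction, so Lemma 2 bounds the infimum in (10) by $C/n$.

If $d>n$, the theorem follows from clipping alone, so let $d\le n$. There are $H(d+2)+1$ parameters. Changing each by at most $\eta$ changes the output by at most $\eta\{1+H+Hn^2(d+1)\}$. A grid in the parameters therefore gives $\ln\mathcal N\le CHd\ln n$ at $\delta=1/n$. Substituting $H\le C(\ln n)^2$ and $M\le C\ln n$ in (10) completes the proof. ∎

The network is told neither the threshold nor the form of $\psi$.

### 5.3 Threshold Regression

Let $e_g$ be the infimum of $\|g-g_0\|^2$ over affine $g_0$ with $|g_0|\le B$ on the cube.

**Theorem 3.** *(a) Under (A1), threshold regression satisfies*

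$$\mathcal R(\hat f)\le C\Big(\frac{d+D}n+e_\theta+e_g\Big).$$

*In particular, under (A3) and with the default $\Theta$, $\mathcal R(\hat f)\le Cd/n$.*

*(b) Let $\nu=1$ and $n\ge(d\sigma/2B)^2$. Fix any $\theta$, $p$ and input density allowed by (A1). For every estimator there is an affine $g$ with $|g|\le B$ for which $\mathcal R(\hat f)\ge cd/n$.*

*Proof.* (a) Condition on $\hat\theta$. Fix $g_0$ as in the definition of $e_g$, and put $f_0=g_0+p\phi$ and $r=f-f_0$. Let $\|\cdot\|_{n_2}$ be the empirical norm on the second half of the points. Let $\Pi$ be the orthogonal projection, in this norm, onto the span in Lemma 4(b).

Step 3 projects the responses onto a closed convex subset of this span that contains $f_0$. Such a projection is a contraction, so

$$E\|\hat f-f_0\|_{n_2}^2\le E\|\Pi(r+\varepsilon)\|_{n_2}^2\le\|r\|^2+\sigma^2(d+2)/n_2.$$

Oliveira [19, Theorem 3.1] proved the following. If $\|v\|_4^2\le\eta\|v\|^2$ on a space of dimension at most $d+2$, with $\eta>1$, then with probability at least $1-\delta$ every $v$ in the space satisfies

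$$\|v\|_{n_2}^2\ge\Big(1-7\eta\sqrt{\{d+2+2\ln(2/\delta)\}/n_2}\Big)\|v\|^2 .$$

Lemma 4(b) supplies $\eta\le C$. For $n\ge Cd$ it follows that $\|v\|^2\le2\|v\|_{n_2}^2$ on the whole span, except with probability at most $2e^{-cn}$.

The constraints in step 3 always give $\|\hat f-f_0\|\le C$. This covers both the exceptional event and the case $n<Cd$. Hence, given $\hat\theta$,

$$E\|\hat f-f\|^2\le C(\|r\|^2+d/n).$$

By Lemma 4(a), $\|r\|^2\le2\|g-g_0\|^2+C\int|\hat\theta-\theta|$. Apply Lemma 3 and take the infimum over $g_0$.

(b) Take $g_\beta=\sum_j\beta_j(x_j-1/2)$ with $\beta_j=\pm\sigma/\sqrt n$, so that $|g_\beta|\le B$. By (9), $\|g_\beta-g_{\beta'}\|^2\ge c|\beta-\beta'|^2$.

Changing one sign changes the law of the sample by at most $1/2$ in Kullback–Leibler divergence. By Pinsker's inequality, the change in total variation is at most $1/2$. Under uniformly random signs, any estimator therefore misjudges each sign with probability at least $1/4$. Rounding $\hat f$ to the nearest of the candidate laws at most doubles its error in norm, so the average of $\mathcal R$ over $\beta$ is at least $c\sigma^2d/n$. This is Assouad's argument [20]. ∎

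The advantage over forests persists for curved thresholds. Let $g$ be affine, and let $\theta$ be positive, twice continuously differentiable and as in (A2). Take $\Theta$ to be the piecewise affine functions of $x_2,\dots,x_k$ on a grid of side $b$, so that $D\le kb^{-(k-1)}$. Lowering the tangent plane on each cell by $O(b^2)$ shows that $e_\theta=O(b^2)$. With $b$ of order $n^{-1/(k+1)}$, Theorem 3 gives $\mathcal R=O(n^{-2/(k+1)})$. This is of smaller order than $n^{-1/k}$ for every $k\ge2$.

### 5.4 Comparison

Table 1 collects the results. By (3), each entry is proportional to the distance of the model's $r^2$ from the ceiling $r_*^2$ set by the scatter.

**Table 1.** Excess mean square error under (A1)–(A3).

| Framework | Excess error | Sharpness |
|---|---|---|
| Any random forest | at least $c\,n^{-1/k}$ | attained up to $(\ln n)^3$ when $g$ uses the same $k$ inputs |
| Neural network | at most $Cd(\ln n)^5/n$ | optimal up to the logarithms |
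| Threshold regression | at most $Cd/n$ | minimax optimal |

For a fixed law, the best forest's shortfall in $r^2$ is at least $c\,n^{1-1/k}/(\ln n)^5$ times that of the network. It is at least $c\,n^{1-1/k}$ times that of threshold regression. These ratios hold even though the forest may use every point of every test, while the other two models use one point per test.

## 6 Conclusions

In this work, the empirical comparison of [2] is replaced by matching upper and lower bounds for the threshold growth law. The advantage of the neural network over the random forest is not marginal in order of magnitude. To reach an excess error $\epsilon$, any forest needs at least order $\epsilon^{-k}$ tests, whereas the network needs order $d/\epsilon$ up to logarithms. Threshold regression needs order $d/\epsilon$ with no logarithms and requires only convex optimization. It is the recommended model when the threshold law applies.

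These results have limits. No model was fitted to the data of [1], so no $r^2$ above $0.9831$ is claimed for that data set. The constants are not optimized and do not decide the ranking at a given sample size. The tests are assumed to reach a sharply defined threshold, and error is measured at a new input rather than on a curve already seen in training. Theorem 1 does not cover boosting, oblique splits or corrections applied after averaging. Theorem 2 concerns the least squares minimizer, which back propagation need not find.
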